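\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\DeclareMathOperator{\size}{size}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[The shifted BHT by separation of scales]
{The shifted bilinear Hilbert transform\\ by separation of scales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the $L^p$ estimates of Becker and Durcik for the
shifted bilinear Hilbert transform. Once the scales are sorted into $O(m)$
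residue classes, a shift of size $2^m$ maps each tree of tiles into four
trees, and the classical unshifted estimates apply unchanged. The argument
covers their whole range of exponents and lowers the bound $m^4$ to
$m^{\max(1,1/p)}$.
\end{abstract}

\maketitle

\section{Introduction}

We study variants of the bilinear Hilbert transform
\begin{equation}\label{e:BHT}
  \mathrm{p.v.}\int_\R f_1(x-y)f_2(x+y)\,\frac{dy}{y}
\end{equation}
in which each dyadic piece of the kernel is moved away from the origin by a
large multiple of its width. Becker and Durcik \cite{BD} showed that the
operator norm grows only like a power of the logarithm of this multiple.
We give a simpler proof of their theorem, which also yields a smaller power.

\subsection{The shifted estimate}
For an integrable function $\varphi$ and $t>0$, put
\[
  B_t(\varphi,f_1,f_2)(x)=\int_\R f_1(x-ty)f_2(x+ty)\varphi(y)\,dy\,.
\]
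As in \cite{BD}, $\mathcal S_0$ is the class of functions $\psi$ with
\[
  \int_\R\psi=0,\qquad
  \sup_x|x|^{\alpha}|\psi^{(\beta)}(x)|\le1\quad(0\le\alpha,\beta\le100),
\]
and $\mathcal S_0^\tau=\{\psi(\cdot-\tau):\psi\in\mathcal S_0\}$. The exponents
are those for which Lacey and Thiele \cite{LT1,LT2} bounded \eqref{e:BHT}:
\begin{equation}\label{e:range}
  \frac1p=\frac1{p_1}+\frac1{p_2},\qquad 1<p_1,p_2\le\infty,\qquad
  \frac23<p<\infty\,.
\end{equation}

\begin{theorem}\label{t:main}
For all exponents as in \eqref{e:range} there is a constant $C$ with the
following property. If $m\ge0$, and if $|\tau_s|\le2^m$ and
$\psi_s\in\mathcal S_0^{\tau_s}$ for every $s\in\Z$, then
\[
  \Big\|\sum_{s\in\Z}B_{2^s}(\psi_s,f_1,f_2)\Big\|_p
  \le C(1+m)^{\max(1,1/p)}\|f_1\|_{p_1}\|f_2\|_{p_2}
\]
for all Schwartz functions $f_1,f_2$.
\end{theorem}

Theorem 1.1 of \cite{BD} is this estimate for integers $\tau_s$ with
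$2^{m-1}\le|\tau_s|\le2^m$ and with the constant $Cm^4$, to be read as $C$ when
$m<1$. Since $\max(1,1/p)<3/2$, it is contained in Theorem~\ref{t:main}. We do
not claim that our power is optimal.

The theorem is applied in \cite{BD} to variation estimates for ergodic averages
and to rough kernels and multipliers. Only its statement is used there, so the
smaller power carries over. For instance, when $p\ge1$ the weight
$|\log t|^4$ in the Dini condition of \cite[Section 1.3]{BD} can be replaced by
$|\log t|$. Logarithmic bounds in a shift also appear in \cite{LS,ZF}. For the
unshifted operator \eqref{e:BHT}, the range $1/2<p\le2/3$ has recently been
treated in \cite{AG,CYYZ,Lie}. We neither use those methods nor address that
range.

The only earlier proof of the shifted estimate known to us is that of
\cite{BD}. It carries the shift through the whole time-frequency argument,
with a new type of tree, a Bessel inequality and size estimates for such trees,
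and the shifted maximal theorem. At several of these steps $O(m)$ large scales
are handled separately, and the losses multiply.

We remove the large scales once, at the start, by splitting the scales into
residue classes modulo an integer $K$ somewhat larger than $m$. Within one
class, a proper subinterval of a dyadic interval $J$ is so short that the shift
leaves it inside $3J$. Hence the shift changes sizes, total lengths of trees
and measures of exceptional sets by a factor of at most four. This is
Lemma~\ref{l:shift}. It lets us apply the unshifted estimates to each function
separately and move the conclusions by the shift afterwards. Each class is then
bounded uniformly in $m$, and the only loss is the number of classes.

Both ingredients have precedents. Sorting dyadic intervals into logarithmically
many families in order to control a shift goes back to Figiel's work on the Haar
system \cite{Fig}; see also \cite{Lec}. Following the subintervals of a fixed
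interval under a shift is the usual way to bound the shifted maximal function
\cite{MS}. The formulation with an outer measure, which separates the estimates
for a single function from the trilinear summation, is that of Do and Thiele
\cite{DT}; see \cite{CDO} for a discrete version. From \cite{BD} we take the
idea of centering the tiles at the function whose support is trimmed. What is
new here is the use of Lemma~\ref{l:shift} to dispense with all shifted
time-frequency estimates.

Section~\ref{s:outline} proves Theorem~\ref{t:main} from a routine
discretization and two unshifted estimates. These two estimates are classical
\cite{LT1,LT2,MTT2,T}, but we include their proofs in Section~\ref{s:proofs}.
Besides the Hardy--Littlewood maximal theorem and the Calder\'on--Zygmund
decomposition, the only result we quote is a standard interpolation theorem,
which is also used in \cite{BD}.

\subsection{Notation}
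We write $\widehat f(\zeta)=\int f(x)e^{-2\pi ix\zeta}\,dx$. Constants $C$ may
depend on the exponents and on the parameters $\varepsilon$ and $N$ below. They
never depend on $m$, on $K$, on the shifts or on a collection of tiles. Dyadic
intervals are half-open, and $3J$ is the union of $J$ and its two neighbours of
the same length. For an interval $I$ with center $c(I)$, let
\[
  \chi_I(x)=\Big(1+\frac{|x-c(I)|}{|I|}\Big)^{-1},\qquad
  M(f,I)=\sup_{L\supset I}\frac1{|L|}\int_L|f|\,,
\]
where $L$ runs over all bounded intervals. The uncentered maximal function
$Mf(x)$ is the same supremum taken over $L\ni x$.

\section{Outline of the proof of the shifted estimate}\label{s:outline}

Three lemmas of this section, Lemmas~\ref{l:disc}, \ref{l:energy} and
\ref{l:size}, are proved in Section~\ref{s:proofs}. The other steps are carried
out here.

\subsection{Discretization}
Fix a smooth function $h_1=h_2$ supported in $[-1,1]$ whose integer translates
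sum to $1$. Fix also a smooth function $h_3$ supported in $[-2,2]$ and equal to
$1$ on $[-1,1]$. Given an integer $a$ with $18\le|a|\le82$, set
\[
  (a_1,a_2,a_3)=(0,a,a/2),\qquad(\gamma_1,\gamma_2,\gamma_3)=(1,1,-2).
\]
For $s,\ell\in\Z$, let $\Pi^k_{s,\ell}$ be the Fourier multiplier operator with
symbol $h_k(2^s\zeta/\gamma_k-\ell-a_k)$.

Let $K\ge10$ be an integer and $S\subset\Z$ a residue class modulo $K$. A
\emph{model operator with gap $K$} is an operator of the form
\begin{equation}\label{e:model}
  H(f_1,f_2)(x)=\sum_{s\in S}\sum_{\ell\in\Z}\int_{n_s}^{n_s+1}
  \Pi^1_{s,\ell}f_1(x-2^sy)\,\Pi^2_{s,\ell}f_2(x+2^sy)\,w_s(y)\,dy\,.
\end{equation}
Here the $n_s$ are integers with $|n_s|\le2^{K-1}$, and the $w_s$ are
measurable, bounded by $1$, and zero for all but finitely many $s$. By
Cauchy--Schwarz and Plancherel, the sum converges absolutely and defines a
bounded map $L^2\times L^2\to L^\infty$.

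\begin{lemma}\label{l:disc}
In the setting of Theorem~\ref{t:main}, assume that only finitely many $\psi_s$
are nonzero. Then, pointwise,
\[
  \sum_sB_{2^s}(\psi_s,f_1,f_2)
  =C\sum_{r,\nu\in\Z}2^{-|r|}(1+|\nu|)^{-4}H_{r,\nu}(f_1,f_2),
\]
where $H_{r,\nu}$ is a sum of $130K_{r,\nu}$ model operators with gap
$K_{r,\nu}=\lceil m\rceil+|r|+|\nu|+10$.
\end{lemma}

The main point is that model operators are bounded independently of the gap.

\begin{proposition}\label{p:model}
For exponents as in \eqref{e:range}, every model operator satisfies
$\|H(f_1,f_2)\|_p\le C\|f_1\|_{p_1}\|f_2\|_{p_2}$ for all Schwartz functions
$f_1,f_2$.
\end{proposition}

From now on we fix $H$, and with it $a$, $K$ and $S$.

\subsection{Interpolation}
We use the generalized restricted type interpolation of Muscalu, Tao and Thiele
\cite[Section 3]{MTT1} in the following form; see also \cite[Section 3]{MTT2}
and \cite[Chapter 3]{T}.

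\begin{theorem}\label{t:interp}
Let $H\colon L^2\times L^2\to L^\infty$ be bilinear, and let $A_\varepsilon$,
$0<\varepsilon<1/2$, be constants. Suppose that for every $j\in\{1,2,3\}$ and
all sets $E_1,E_2,E_3\subset\R$ of finite positive measure there is a set
$E_j'\subset E_j$ with $|E_j'|\ge|E_j|/2$ such that
\begin{equation}\label{e:restricted}
  \Big|\int H(f_1,f_2)f_3\Big|
  \le A_\varepsilon|E_i|^{1-\varepsilon}|E_{i'}|^{1/2}|E_j|^{\varepsilon-1/2}
\end{equation}
whenever $\{i,i',j\}=\{1,2,3\}$, $0<\varepsilon<1/2$, and
$|f_i|\le\one_{E_i}$, $|f_{i'}|\le\one_{E_{i'}}$, $|f_j|\le\one_{E_j'}$.
Then for exponents as in \eqref{e:range} and integrable simple functions
$f_1,f_2$,
\[
  \|H(f_1,f_2)\|_p\le C\|f_1\|_{p_1}\|f_2\|_{p_2},
\]
where $C$ depends only on the exponents and the constants $A_\varepsilon$.
\end{theorem}

\subsection{Tiles, trees and sizes}
Let $\cD$ be the set of dyadic intervals of length $2^s$ with $s\in S$. Two
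distinct lengths in $\cD$ differ by a factor of at least $2^K\ge1024$. A
\emph{tile} is a pair $P=(I_P,\ell_P)\in\cD\times\Z$. The letters
$\cP,\cQ,\cR$ denote finite sets of tiles. For $|I_P|=2^s$, define
\[
  W_kf(P)=\max_{x\in\overline{3I_P}}|\Pi^k_{s,\ell_P}f(x)|\,.
\]
The kernel of $\Pi^k_{s,\ell}$ is a modulated dilate of a fixed Schwartz
function, so for every $N$
\begin{equation}\label{e:decay}
  W_kf(P)\le\frac{C}{|I_P|}\int|f|\,\chi_{I_P}^N\,.
\end{equation}

A \emph{shift} is a map $\sigma\colon\cD\to\cD$ of the form
$\sigma I=I+n_s|I|$ for $|I|=2^s$, with integers $|n_s|\le2^K$. Its inverse is
again a shift. It acts on tiles by $\sigma P=(\sigma I_P,\ell_P)$.

Let $\sigma$ be the shift given by the integers $n_s$ in \eqref{e:model}, and
let $f_1,f_2,f_3\in L^1\cap L^2$. The term $(s,\ell)$ of \eqref{e:model} has
Fourier support in $2^{-s}[2\ell+a-2,2\ell+a+2]$. Its integral against $f_3$ is
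therefore unchanged if $f_3$ is replaced by $\Pi^3_{s,\ell}f_3$. If $x\in I$,
$|I|=2^s$ and $n_s\le y\le n_s+1$, then $x\pm2^sy$ lies in the closure of
$3(\sigma^{\pm1}I)$. Splitting the integral in $x$ into these intervals gives
\begin{equation}\label{e:form}
  \Big|\int H(f_1,f_2)f_3\Big|
  \le\sum_P|I_P|\,W_1f_1(\sigma^{-1}P)\,W_2f_2(\sigma P)\,W_3f_3(P)\,.
\end{equation}

For $J\in\cD$ and $\eta\in\R$, the \emph{tree} with top $(J,\eta)$ and its
\emph{$k$-lacunary part} are
\begin{align*}
  T(J,\eta)&=\{P: I_P\subset J,\ \big|\ell_P-\eta|I_P|\big|\le100\},\\
  T_k(J,\eta)&=\{P\in T(J,\eta):\big|\ell_P+a_k-\eta|I_P|\big|\ge4\}.
\end{align*}
A tree has at most $201$ tiles with any given interval. Let $\mu(\cQ)$ be the
infimum of $\sum_u|J_u|$ over all finite covers of $\cQ$ by trees
$T(J_u,\eta_u)$. For a nonnegative function $G$ on the tiles, let
\[
  \size_k(G,\cQ)=\sup_{J,\eta}
  \Big(\frac1{|J|}\sum_{P\in\cQ\cap T_k(J,\eta)}|I_P|\,G(P)^2\Big)^{1/2}.
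\]
Taking $J=I_P$ and $\eta=(\ell_P+a_k-4)/|I_P|$ shows that
\begin{equation}\label{e:single}
  G(P)\le\size_k(G,\cQ)\qquad\text{for }P\in\cQ\,.
\end{equation}
The numbers $a_1,a_2,a_3$ are at distance at least $9$ from each other, so each
tile of a tree lies in at least two of its lacunary parts. On each tree of a
cover, we apply Cauchy--Schwarz to the two corresponding functions and
\eqref{e:single} to the third. This gives
\begin{equation}\label{e:tree}
  \sum_{P\in\cQ}|I_P|\prod_{k=1}^3G_k(P)
  \le3\mu(\cQ)\prod_{k=1}^3\size_k(G_k,\cQ)\,.
\end{equation}

\subsection{The unshifted estimates}
The next two lemmas are the usual energy and size estimates. Each concerns a
single function and involves no shift. They hold for all $k\in\{1,2,3\}$,
$f\in L^2$ and $\cP$.

\begin{lemma}\label{l:energy}
For every $\lambda>0$ there is $\cQ\subset\cP$ with
\[
  \mu(\cQ)\le C\lambda^{-2}\|f\|_2^2,\qquad
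  \size_k(W_kf,\cP\setminus\cQ)\le\lambda\,.
\]
\end{lemma}

\begin{lemma}\label{l:size}
We have $\size_k(W_kf,\cP)\le C\sup_{P\in\cP}M(f,I_P)$.
\end{lemma}

\subsection{The effect of a shift}
The following lemma is the only place where we use the bound $|n_s|\le2^K$.

\begin{lemma}\label{l:shift}
For every shift $\sigma$, all $\cQ$ and $G$, and every set $U\subset\R$ of
finite measure,
\begin{align}
  \mu(\sigma\cQ)&\le4\mu(\cQ),\label{e:shift1}\\
  \size_k(G\circ\sigma,\cQ)&\le2\size_k(G,\sigma\cQ),\label{e:shift2}\\
  \Big|\bigcup\{I\in\cD:\sigma I\subset U\}\Big|&\le4|U|.\label{e:shift3}
\end{align}
\end{lemma}

\begin{proof}
Let $I,J\in\cD$ with $I\subset J$. Either $I=J$, or $|I|\le2^{-K}|J|$ and
$\sigma$ moves $I$ by at most $|J|$. Thus $\sigma I$ lies in one of four
intervals of length $|J|$, namely $J$, its two neighbours and $\sigma J$. Since
$\sigma$ preserves $|I_P|$ and $\ell_P$, it maps $T(J,\eta)$ into the union of
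the four trees with these top intervals and the same $\eta$. The same holds for
the lacunary parts. This proves \eqref{e:shift1} and \eqref{e:shift2}.

If $\sigma I\subset U$, then $\sigma I$ lies in a maximal interval $J\in\cD$
contained in $U$, and so $I\subset3J\cup\sigma^{-1}J$. The maximal intervals are
disjoint, which gives \eqref{e:shift3}.
\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Proposition~\ref{p:model}]
It suffices to verify \eqref{e:restricted} with $A_\varepsilon$ depending only
on $\varepsilon$. Indeed, a Schwartz function $f$ is an $L^2$ limit of simple
functions dominated by $|f|$, so Theorem~\ref{t:interp} and Fatou's lemma then
give the proposition.

Fix $j$ and $E_1,E_2,E_3$. After replacing $P$ by $\sigma^{\pm1}P$ if
necessary, the right side of \eqref{e:form} becomes
\[
  \sum_P|I_P|\,G_1(P)G_2(P)G_3(P),\qquad G_k=(W_kf_k)\circ\sigma_k,
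\]
where $\sigma_j$ is the identity. The other two $\sigma_k$ are among
$\sigma^{\pm1},\sigma^{\pm2}$, and these are shifts because $|n_s|\le2^{K-1}$.
The remaining argument does not distinguish between the three indices, so we
label them so that $(i,i',j)=(1,2,3)$. By monotone convergence we may restrict
the sum to a finite set $\cP$.

\medskip\noindent\textbf{The exceptional set.}
Let $e_k=|E_k|/|E_3|$ and $U_k=\{M\one_{E_k}>C_0e_k\}$, and put
\[
  \Omega=\bigcup_{k=1,2}\ \bigcup\{I\in\cD:\sigma_kI\subset U_k\},\qquad
  E_3'=E_3\setminus\Omega\,.
\]
By the maximal theorem and \eqref{e:shift3}, $|\Omega|\le|E_3|/2$ for a large
absolute constant $C_0$. The set $E_3'$ does not depend on $\cP$, on
$\varepsilon$, or on the order of the first two indices. Split $\cP$ into the
sets
\[
  \cP_d=\{P\in\cP:2^d\le1+\dist(I_P,\Omega^c)/|I_P|<2^{d+1}\},\qquad d\ge0\,.
\]

\medskip\noindent\textbf{The sizes on $\cP_d$.}
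We claim that for every $N\geq 1$
\begin{equation}\label{e:sizes}
  \size_1(G_1,\cP_d)\le C2^de_1,\qquad\size_3(G_3,\cP_d)\le C2^{-Nd}.
\end{equation}
Let $P\in\cP_d$. Within distance $2^{d+1}|I_P|$ of $I_P$ there is an interval
$I\in\cD$ of the same length with $I\not\subset\Omega$. Then $\sigma_1I$
contains a point $x\notin U_1$. The shift $\sigma_1$ moves $I$ and $I_P$ by the
same amount, so $x$ is within distance $C2^d|I_P|$ of $\sigma_1I_P$. Hence
$M(f_1,\sigma_1I_P)\le C2^de_1$, and the first bound follows from
\eqref{e:shift2} and Lemma~\ref{l:size}.

For $d=0$, the second bound follows from Lemma~\ref{l:size} and $|f_3|\le1$.
Let $d\ge1$ and $P\in\cP_d$. Since $f_3$ vanishes on $\Omega$, \eqref{e:decay}
gives $G_3(P)\le C2^{-Nd}$. Every point of $I_P$ has distance between
$2^{d-1}|I_P|$ and $2^{d+1}|I_P|$ from $\Omega^c$. By the separation of lengths,
the intervals of two tiles in $\cP_d$ are therefore equal or disjoint. Thus
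$\sum_{P\in\cP_d\cap T(J,\eta)}|I_P|\le201|J|$, and the second bound follows.

\medskip\noindent\textbf{Summation.}
Fix $d$. For $t\in\Z$ and each $k$, apply Lemma~\ref{l:energy} to $f_k$ and
$\sigma_k\cP_d$ with $\lambda=2^{-t-1}e_k^{1/2}$. Move the resulting set back by
$\sigma_k^{-1}$, and let $\cQ_t\subset\cP_d$ be the union over $k$. By
\eqref{e:shift1}, \eqref{e:shift2} and $\|f_k\|_2^2\le e_k|E_3|$,
\begin{equation}\label{e:levels}
  \mu(\cQ_t)\le C4^t|E_3|,\qquad
  \size_k(G_k,\cP_d\setminus\cQ_t)\le2^{-t}e_k^{1/2}\quad(k=1,2,3).
\end{equation}
The first bound forces $\cQ_t$ to be empty for very negative $t$. By the second
bound and \eqref{e:single}, a tile of $\cP_d$ with $G_1(P)>0$ lies in $\cQ_t$
for large $t$. So each such tile lies in some $\cQ_{t+1}\setminus\cQ_t$.
Applying \eqref{e:tree} to these sets, with \eqref{e:sizes} and
\eqref{e:levels}, we get
\[
  \sum_{P\in\cP_d}|I_P|\prod_{k=1}^3G_k(P)
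  \le C|E_3|\,e_2^{1/2}\sum_{t\in\Z}
  \min(2^{-t}e_1^{1/2},2^de_1)\min(1,2^{t-Nd})\,.
\]
By a geometric mean with weights $2\varepsilon$ and $1-2\varepsilon$, the first
minimum is at most $2^{d-2\varepsilon t}e_1^{1-\varepsilon}$. Since
$0<2\varepsilon<1$, the sum over $t$ is then at most
$C2^{d-2\varepsilon Nd}e_1^{1-\varepsilon}$. Take $N\ge1/\varepsilon$ and sum
over $d$. The result is
\[
  C|E_3|\,e_1^{1-\varepsilon}e_2^{1/2}
  =C|E_1|^{1-\varepsilon}|E_2|^{1/2}|E_3|^{\varepsilon-1/2},
\]
as required in \eqref{e:restricted}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
By Fourier inversion,
\begin{equation}\label{e:fourier}
  B_t(\varphi,f_1,f_2)(x)=\iint\widehat f_1(\zeta_1)\widehat f_2(\zeta_2)\,
  \widehat\varphi(t(\zeta_1-\zeta_2))\,e^{2\pi ix(\zeta_1+\zeta_2)}
  \,d\zeta_1\,d\zeta_2\,.
\end{equation}
Since $|\widehat\psi_s(\zeta)|\le C\min(|\zeta|,|\zeta|^{-1})$, the sum over $s$
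converges absolutely at every point. By Fatou's lemma we may assume that only
finitely many $\psi_s$ are nonzero.

Let $q=\min(1,p)$, so that $\|\cdot\|_p^q$ is subadditive, and normalize
$\|f_1\|_{p_1}=\|f_2\|_{p_2}=1$. Lemma~\ref{l:disc} and
Proposition~\ref{p:model} give
\[
  \Big\|\sum_sB_{2^s}(\psi_s,f_1,f_2)\Big\|_p^q
  \le C\sum_{r,\nu\in\Z}2^{-q|r|}(1+|\nu|)^{-4q}K_{r,\nu}\le C(1+m),
\]
because $4q>2$.
\end{proof}

\section{Proofs of the remaining lemmas}\label{s:proofs}

\subsection{Discretization}

\begin{proof}[Proof of Lemma~\ref{l:disc}]
Choose a smooth function $\rho$ supported in $\{20\le|\zeta|\le80\}$ with
$\sum_{r\in\Z}\rho(2^r\zeta)=1$ for $\zeta\ne0$. Define $\kappa_{s,r}$ by
$\widehat\kappa_{s,r}(\zeta)=\widehat\psi_{s-r}(2^{-r}\zeta)\rho(\zeta)$. By
\eqref{e:fourier},
\[
  \sum_sB_{2^s}(\psi_s,f_1,f_2)=\sum_r\sum_sB_{2^s}(\kappa_{s,r},f_1,f_2)\,.
\]
Every $\psi\in\mathcal S_0$ satisfies $|\widehat\psi(\zeta)|\le C|\zeta|$ and
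$|\partial^\beta\widehat\psi(\zeta)|\le C(1+|\zeta|)^{-5}$ for $\beta\le4$.
Hence $\widehat\psi(2^{-r}\zeta)\rho(\zeta)$ and its first four derivatives are
$O(2^{-|r|})$. Applying this to $\psi=\psi_{s-r}(\cdot+\tau_{s-r})$ gives
\begin{equation}\label{e:kappa}
  |\kappa_{s,r}(y)|\le C2^{-|r|}(1+|y-2^{-r}\tau_{s-r}|)^{-4}.
\end{equation}

Next, decompose $f_1$ and $f_2$ with the partition of unity
$h_1(2^s\zeta-\ell)$, $\ell\in\Z$. By \eqref{e:fourier} and the support of
$\rho$, the piece $\ell$ of $f_1$ and the piece $\ell+a$ of $f_2$ interact only
if $18\le|a|\le82$. For each of these $130$ values of $a$, the resulting terms
are $B_{2^s}(\kappa_{s,r},\Pi^1_{s,\ell}f_1,\Pi^2_{s,\ell}f_2)$. Split the
integral in $y$ into the intervals $[n_s,n_s+1)$, where
\[
  n_s=\lfloor2^{-r}\tau_{s-r}\rfloor+\nu,\qquad\nu\in\Z\,.
\]
By \eqref{e:kappa}, on such an interval
$\kappa_{s,r}=C2^{-|r|}(1+|\nu|)^{-4}w_s$ with $|w_s|\le1$. Also
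\[
  |n_s|\le2^{m+|r|}+1+|\nu|\le2^{K_{r,\nu}-1}.
\]
For fixed $r$, $\nu$ and $a$, each residue class of $s$ modulo $K_{r,\nu}$
therefore contributes one model operator. All sums converge absolutely, by
\eqref{e:kappa} and
$\sum_\ell\|\Pi^k_{s,\ell}f_k\|_\infty\le C\|\widehat f_k\|_1$.
\end{proof}

\subsection{Wave packets}
For the rest of the paper, fix $k$ and $f\in L^2$, and write
$\xi_P=(\ell_P+a_k)/|I_P|$. Since $|a_k|\le82$,
\begin{equation}\label{e:lac}
  4\le|I_P|\,|\xi_P-\eta|\le182\qquad\text{for }P\in T_k(J,\eta)\,.
\end{equation}
Choose a point $x_P$ at which the maximum defining $W_kf(P)$ is attained. Then
$W_kf(P)=|\langle f,\phi_P\rangle|$, where
\[
  \widehat\phi_P(\zeta)
  =\overline{h_k(|I_P|(\zeta/\gamma_k-\xi_P))}\,e^{-2\pi ix_P\zeta}.
\]
For every $N$ we have $|\phi_P|\le C|I_P|^{-1}\chi_{I_P}^N$. Moreover,
\begin{equation}\label{e:deriv}
  \big|(e^{-2\pi i\gamma_k\eta x}\phi_P(x))'\big|
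  \le C|I_P|^{-2}\chi_{I_P}(x)^4\qquad\text{for }P\in T_k(J,\eta)\,.
\end{equation}
Let $|I_{P'}|\le|I_P|$. By the Fourier supports,
$\langle\phi_P,\phi_{P'}\rangle=0$ unless
$|\xi_P-\xi_{P'}|\le2/|I_P|+2/|I_{P'}|$. In any case, the inequality
$\chi_{I_P}(x)\chi_{I_{P'}}(x)\le\chi_{I_P}(c(I_{P'}))$ gives
\begin{equation}\label{e:gram}
  |I_P||I_{P'}||\langle\phi_P,\phi_{P'}\rangle|
  \le C|I_{P'}|\,\chi_{I_P}(c(I_{P'}))^4\le C\int_{I_{P'}}\chi_{I_P}^4\,.
\end{equation}

Given $\cR$ and $g\in L^2$, let $c_P=\langle g,\phi_P\rangle$ and
$\Sigma=\sum_{P\in\cR}|I_P||c_P|^2$. Then
\[
  \Sigma^2\le\|g\|_2^2\,\Big\|\sum_{P\in\cR}|I_P|c_P\phi_P\Big\|_2^2\,.
\]
Expand the square. Pairs with $|I_P|=|I_{P'}|$ interact only if
$|\ell_P-\ell_{P'}|\le4$, so by \eqref{e:gram} and Schur's test they contribute
at most $C\Sigma$. Hence
\begin{equation}\label{e:TT}
  \Sigma^2\le C\|g\|_2^2\Big(\Sigma+\sum_{P\in\cR}\sum_{P'\in\cR(P)}
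  |c_Pc_{P'}|\int_{I_{P'}}\chi_{I_P}^4\Big),
\end{equation}
where
\[
  \cR(P)=\{P'\in\cR:|I_{P'}|<|I_P|,\ |\xi_P-\xi_{P'}|\le\tfrac52|I_{P'}|^{-1}\}.
\]
If $\cR\subset T_k(J,\eta)$, then every $\cR(P)$ is empty by \eqref{e:lac} and
the separation of lengths. In that case
\begin{equation}\label{e:bessel}
  \sum_{P\in\cR}|I_P||\langle g,\phi_P\rangle|^2\le C\|g\|_2^2\,.
\end{equation}

\subsection{The energy estimate}
This is the tree selection of Lacey and Thiele \cite{LT1}.

\begin{proof}[Proof of Lemma~\ref{l:energy}]
We may assume that $\size_k(W_kf,\cP)\le2\lambda$. The general case follows by
applying this case successively at the levels
$2^n\lambda,\dots,2\lambda,\lambda$ for large $n$ and summing a geometric
series. Put $c_P=\langle f,\phi_P\rangle$. By \eqref{e:single},
$|c_P|\le2\lambda$ on $\cP$.

Let $T^+(J,\eta)$ be the set of $P\in T_k(J,\eta)$ with $\xi_P>\eta$. We remove
tiles from $\cP$ in steps. Call a top $(J,\eta)$ \emph{heavy} if the remaining
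tiles of $T^+(J,\eta)$ satisfy $\sum|I_P||c_P|^2\ge\lambda^2|J|/2$. At step $u$,
choose a heavy top $(J_u,\eta_u)$ with $\eta_u$ maximal. This is possible
because $\cP$ is finite and each tile confines $\eta$ to a compact interval. Let
$\cR_u$ be the set of remaining tiles in $T^+(J_u,\eta_u)$, and then remove all
tiles of $T(J_u,\eta_u)$. Stop when no top is heavy. The sets $\cR_u$ are
disjoint, and $\eta_1\ge\eta_2\ge\cdots$.

We claim that for $P\in\cR_u$ and $P'\in\cR_v$,
\begin{equation}\label{e:disjoint}
  |I_{P'}|<|I_P|\ \text{ and }\ |\xi_P-\xi_{P'}|\le\frac3{|I_{P'}|}
  \quad\Longrightarrow\quad I_{P'}\cap J_u=\emptyset\,.
\end{equation}
Indeed, by \eqref{e:lac},
\[
  |\xi_{P'}-\eta_u|\le\frac3{|I_{P'}|}+\frac{182}{|I_P|}
  <\frac4{|I_{P'}|}\le\xi_{P'}-\eta_v\,.
\]
So $\eta_u>\eta_v$, whence $u<v$, and $P'$ was not removed at step $u$. The same
display gives $\big|\ell_{P'}-\eta_u|I_{P'}|\big|\le4+82$. Therefore
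$I_{P'}\not\subset J_u$. As $I_{P'}$ is dyadic and shorter than $J_u$, the claim
follows.

Let $\cR=\bigcup_u\cR_u$ and $P\in\cR_u$. By \eqref{e:disjoint}, the interval of
each tile in $\cR(P)$ lies outside $J_u$. If $P',P''\in\cR(P)$ and
$|I_{P''}|<|I_{P'}|$, then $|\xi_{P'}-\xi_{P''}|\le3/|I_{P''}|$, and
\eqref{e:disjoint} applied to this pair gives $I_{P'}\cap I_{P''}=\emptyset$.
Finally, at most six tiles of $\cR(P)$ share an interval. Thus the double sum in
\eqref{e:TT}, with $g=f$, is at most
\[
  24\lambda^2\sum_u\sum_{P\in\cR_u}\int_{\R\setminus J_u}\chi_{I_P}^4
  \le C\lambda^2\sum_u|J_u|\le C\Sigma\,.
\]
The first inequality holds because the tiles of $\cR_u$ with $|I_P|=2^s\le|J_u|$
contribute at most $C2^s$ to the inner sum. The second holds because the chosen
tops were heavy. Now \eqref{e:TT} yields
\[
  \lambda^2\sum_u|J_u|\le2\Sigma\le C\|f\|_2^2\,.
\]

Repeat the procedure on the remaining tiles with $\xi_P<\eta$ in place of
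$\xi_P>\eta$, choosing $\eta_u$ minimal. The same bound holds by symmetry. Let
$\cQ$ consist of all removed tiles. Then $\mu(\cQ)\le C\lambda^{-2}\|f\|_2^2$.
On $\cP\setminus\cQ$, each of the two halves of $T_k(J,\eta)$ contributes less
than $\lambda^2|J|/2$, so the size is at most $\lambda$.
\end{proof}

\subsection{The size estimate}
This is a Calder\'on--Zygmund argument at a single frequency; compare
\cite[Proposition 2.4.1]{T}.

\begin{proof}[Proof of Lemma~\ref{l:size}]
Let $\lambda=\sup_{P\in\cP}M(f,I_P)$, which we may assume is positive, and let
$\cR=\cP\cap T_k(J,\eta)$ be nonempty. We must show that
\begin{equation}\label{e:sizegoal}
  \sum_{P\in\cR}|I_P||\langle f,\phi_P\rangle|^2\le C\lambda^2|J|\,.
\end{equation}
For $P\in\cR$ we have $\int|f|\chi_{I_P}^2\le C\lambda|I_P|$, and
$\chi_{I_P}\le|I_P|/|J|$ outside $3J$. Hence
$|\langle f\one_{\R\setminus3J},\phi_P\rangle|\le C\lambda|I_P|/|J|$. Summing
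over the scales, this part of $f$ satisfies \eqref{e:sizegoal}.

For the other part, set
\[
  \tilde f=e^{-2\pi i\gamma_k\eta x}f\one_{3J},\qquad
  \tilde\phi_P=e^{-2\pi i\gamma_k\eta x}\phi_P\,,
\]
so that $\langle f\one_{3J},\phi_P\rangle=\langle\tilde f,\tilde\phi_P\rangle$.
Since $3J$ contains some $I_P$, we have $\|\tilde f\|_1\le3\lambda|J|$. Take the
Calder\'on--Zygmund decomposition $\tilde f=g+b$, $b=\sum_Lb_L$. Here $L$ runs
over the maximal dyadic intervals, of any length, on which $|\tilde f|$ has
average greater than $3\lambda$. Each $b_L$ is supported in $L$ and has mean
zero, and
\[
  \|g\|_\infty\le6\lambda,\qquad\|g\|_1\le3\lambda|J|,\qquad
  \|b_L\|_1\le12\lambda|L|,\qquad\sum_L|L|\le|J|\,.
\]
By \eqref{e:bessel},
$\sum_{P\in\cR}|I_P||\langle g,\tilde\phi_P\rangle|^2\le C\|g\|_2^2
\le C\lambda^2|J|$.

It remains to treat $b$. Since $b=\tilde f-g$, we have
$|\langle b,\tilde\phi_P\rangle|\le C\lambda$ for $P\in\cR$. It therefore
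suffices to prove that for each $L$
\begin{equation}\label{e:bad}
  \sum_{P\in\cR}|I_P||\langle b_L,\tilde\phi_P\rangle|\le C\lambda|L|\,.
\end{equation}
The average of $|f|$ over $3L$ exceeds $\lambda$, so $3L$ contains no $I_P$.
Hence either $|I_P|>|L|$ or $I_P\cap3L=\emptyset$. In both cases
$\chi_{I_P}\le C\chi_{I_P}(c(L))$ on $L$. By \eqref{e:deriv} and the mean zero
of $b_L$,
\[
  |I_P||\langle b_L,\tilde\phi_P\rangle|
  \le C\lambda|L|\,\frac{|L|}{|I_P|}\,\chi_{I_P}(c(L))^4\,.
\]
The sum of $\chi_{I_P}(c(L))^4$ over the tiles of $\cR$ with $|I_P|=2^s$ is at
most $C$. When $2^s\le|L|$ it is at most $C(2^s/|L|)^3$, because these intervals
avoid $3L$. So the scale $s$ contributes at most
\[
  C\lambda|L|\min\big(|L|/2^s,(2^s/|L|)^2\big)
\]
to the left side of \eqref{e:bad}. Summing over $s$ proves \eqref{e:bad}.
\end{proof}

\end{document}
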